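\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\db}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
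\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\dist}{dist}
\setlist[enumerate]{leftmargin = 2.5em}
\allowdisplaybreaks
\numberwithin{equation}{section}

\title[Stable Yang--Mills--Higgs fields on surfaces]{Stable solutions to the Yang--Mills--Higgs equations on surfaces: higher rank and several Higgs fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the self-dual $U(r)$ Yang--Mills--Higgs energy with $N$ Higgs fields on a closed surface. On the round sphere and on flat tori we prove, for all $r$ and $N$, that a stable solution is the direct sum of a vortex or antivortex and a Yang--Mills connection. The case $r=N=1$ is a theorem of Cheng, which Nagy and Oliveira extended to all closed surfaces. We show that no such extension exists when $r=1$ and $N\geq 2$. For two Higgs fields on a line bundle of degree $d\neq0$ we find the exact threshold: stable solutions with nonzero Higgs field are vortices or antivortices for every metric if and only if the genus is at most $2|d|+1$.
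\end{abstract}

\maketitle

\section{Introduction}
Let $\Sigma$ be a closed, connected, oriented Riemannian surface of genus $g$, and let $E\to\Sigma$ be a Hermitian vector bundle of rank $r$ and degree $d$. A configuration consists of a unitary connection $\nabla$ on $E$, with curvature $F$, and $N$ sections of $E$, which we view as a bundle map $u:\CC^N\to E$. For $\ep>0$ its energy is
\[
\cE_\ep(u,\nabla)=\int_\Sigma \ep^2|F|^2+|\nabla u|^2+\frac{|1-uu^*|^2}{4\ep^2},
\]
with Hilbert--Schmidt norms. By a \emph{solution} we mean a smooth critical point of $\cE_\ep$. Smoothness is no restriction, since weak solutions become smooth in Coulomb gauge. A solution is \emph{stable} if the second variation at it is nonnegative.

Completing the square gives $\cE_\ep\geq 2\pi|d|$, with equality exactly for the solutions of one of the two systems
\begin{equation}\label{eq:vortex}
\nabla u=\pm i*\nabla u,\qquad *iF=\pm\frac{1-uu^*}{2\ep^2}.
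\end{equation}
We call these \emph{vortices} (upper sign) and \emph{antivortices} (lower sign). Their existence theory is due to Bradlow~\cite{Br1,Br2} for $N=1$ and to Bertram, Daskalopoulos and Wentworth~\cite{BDW} in general. The case $r=1$, $N\geq2$ is known as the semilocal model~\cite{GORS}.

Vortices and antivortices are stable, and we are concerned with the converse. For $r=N=1$, Cheng~\cite{Ch} proved that a stable solution on the round $S^2$ or a flat $T^2$ satisfies~\eqref{eq:vortex} if $u\not\equiv0$, or if $\Sigma$ is the unit sphere and $|d|\leq\ep^{-2}$. Nagy and Oliveira~\cite{NO} then proved the first statement on every closed surface. Our first theorem extends Cheng's to all $r$ and $N$. We write $E_1$ for the smallest parallel subbundle of $E$ that contains the image of $u$, and $E_0$ for its orthogonal complement.

\begin{thm}\label{thm:main}
Let $\Sigma$ be the round $S^2$ or a flat $T^2$, let $r,N\geq1$, and let $(u,\nabla)$ be a stable solution. Then its restriction to $E_1$ is a vortex or an antivortex, and $\nabla$ is a Yang--Mills connection on $E_0$. The whole configuration is a vortex or an antivortex under either of the following conditions:
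\begin{enumerate}
\item[(H)] The image of $u$ lies in no proper parallel subbundle.
\item[(H')] $\Sigma$ is the unit sphere, $N\geq r$ and $\lceil |d|/r\rceil\leq\ep^{-2}$.
\end{enumerate}
\end{thm}

In view of~\cite{NO}, one would expect the restriction on $\Sigma$ to be unnecessary. This is false already for line bundles.

\begin{thm}\label{thm:genus}
Let $r=1$ and $\ep>0$.
\begin{enumerate}
\item[(a)] If $(N-1)(g-1)\leq N|d|$, then for every metric on $\Sigma$, every stable solution with $u\not\equiv0$ is a vortex or an antivortex.
\item[(b)] Let $N\geq2$. Suppose that $d\neq0$ and $g\geq2|d|+2$, or that $d=0$ and $g\geq6$. Then for some metric on $\Sigma$ there is a local minimizer of $\cE_\ep$ with $u\not\equiv0$ which is neither a vortex nor an antivortex.
\end{enumerate}
\end{thm}

\begin{coro}\label{coro:sharp}
Let $r=1$, $N=2$ and $d\neq0$. Stable solutions with $u\not\equiv0$ satisfy~\eqref{eq:vortex} for every metric on $\Sigma$ if and only if $g\leq2|d|+1$.
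\end{coro}

\begin{rmk}
\begin{enumerate}
\item[(1)] For $r=N=1$, conditions (H) and (H') are the two hypotheses of~\cite{Ch}. The bound on $\ep$ in (H') is optimal. Indeed, for a vortex on the unit sphere, the second equation in~\eqref{eq:vortex} bounds the degree of every holomorphic line subbundle by $\ep^{-2}$, whereas Grothendieck's theorem provides one of degree at least $\lceil d/r\rceil$. So if the bound fails, an energy minimizer does not satisfy~\eqref{eq:vortex}.
\item[(2)] Three questions are not settled here. For $r=1$, $N=2$ and $d=0$, the genera $2\leq g\leq5$ remain open. For $N\geq3$ there is a gap between (a) and (b). For $r\geq2$ we do not know whether Theorem~\ref{thm:main} holds for arbitrary metrics on $S^2$ and $T^2$.
\end{enumerate}
\end{rmk}

We mention some related work. Results deriving first-order equations from stability go back, in gauge theory, to Bourguignon and Lawson~\cite{BL}; see also Stern~\cite{St}. For $r=N=1$ there are recent classifications of stable solutions in higher dimensions, by Badran~\cite{Ba} on $\RR^4$ under quadratic energy growth and by Jin~\cite{Ji} on $S^3$. For general $r$ and $N$, Daskalopoulos and Wentworth~\cite{DW} described the critical points at which $u$ is holomorphic. They have the form given in Theorem~\ref{thm:main}, so the content of that theorem is that stability forces $u$ to be holomorphic or antiholomorphic.

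Theorem~\ref{thm:genus}(b) may be compared with the theory of harmonic maps. When $r=1$, the formal limit of $\cE_\ep$ as $\ep\to0$ is the Dirichlet energy of maps into $\CC\PP^{N-1}$. Stable harmonic maps from a closed surface of any genus into $\CC\PP^{N-1}$ are $\pm$holomorphic~\cite{BBBR}. Our examples therefore have no counterpart in the limiting problem.

\vskip 2mm
\noindent\textbf{Method.} The proof of Theorem~\ref{thm:main} begins as in~\cite{BL,Ch}, by averaging the second variation over Killing fields. Together with a maximum principle for endomorphisms, this splits the solution on $E_1$ into a vortex and an antivortex. Such a sum need not satisfy~\eqref{eq:vortex}, and the main step is to show that it is then unstable. For this we rotate one summand by elements of $\mathfrak u(N)$, correct the variation by solving a linear elliptic system, and average again. The use of symmetries of the target is borrowed from~\cite{BBBR}. Theorem~\ref{thm:genus}(a) follows from the index argument of~\cite{NO}; only the value of the index changes.

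For Theorem~\ref{thm:genus}(b) we join spheres carrying vortices to spheres carrying antivortices by long necks. Three necks between two spheres lock their configurations together, so that only a three-dimensional family of approximate solutions survives modulo $U(N)$. Vortices and antivortices attract each other through the necks, and we arrange for this interaction to have a local minimum on the family. We then minimize the energy under constraints and show that the constraints are inactive, in the spirit of Kohn and Sternberg~\cite{KS}.

\vskip 2mm
\noindent\textbf{Notation.} Rescaling the metric, we set $\ep=1$ and write $\cE=\cE_1$. In a local oriented orthonormal frame we put
\[
\partial=\nabla_1-i\nabla_2,\qquad \db=\nabla_1+i\nabla_2 .
\]
Forms of type $(1,0)$ and $(0,1)$ are identified with their components in this frame and are differentiated using the Levi-Civita connection. Thus the formal adjoint of $\db$ is $-\partial$. We set
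\begin{gather*}
f=*iF,\qquad h=\tfrac12(1-uu^*),\qquad P=h-f,\qquad M=h+f,\\
\alpha=\partial u,\qquad\beta=\db u .
\end{gather*}
The vortex equations read $\beta=0$, $P=0$. Reversing the orientation exchanges $(\beta,P,d)$ with $(\alpha,M,-d)$. We write $\Herm X=\frac12(X+X^*)$ and $\Delta=d^*d$. For a bundle $V$ we write $\chi(V)=\deg V+(1-g)\rk V$. By Riemann--Roch, $\db$ on $\Omega^0(V)$ has index $\chi(V)$ and $\partial$ on $\Omega^{0,1}(V)$ has index $-\chi(V)$.

\vskip 2mm
\noindent\textbf{Organization.} Section~\ref{sec:basics} contains the variation formulas and the maximum principle. Theorems~\ref{thm:main} and~\ref{thm:genus}(a) are proved in Section~\ref{sec:stable}, and Theorem~\ref{thm:genus}(b) in Section~\ref{sec:examples}.

\section{Some basic facts about the Yang--Mills--Higgs and vortex equations}\label{sec:basics}
On sections of $E$ we have $\db\partial-\partial\db=-2f$, and hence
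\begin{equation}\label{eq:kodaira}
\int_\Sigma|\partial s|^2-|\db s|^2=2\int_\Sigma\langle fs,s\rangle .
\end{equation}
The same holds on any Hermitian bundle. In particular, a bundle with $f<0$ has no nonzero holomorphic section. Applying~\eqref{eq:kodaira} to $u$ gives the Bogomol'nyi identity
\begin{equation}\label{eq:Bogol}
\cE(u,\nabla)=2\pi d+\int_\Sigma|\beta|^2+|P|^2 .
\end{equation}

A variation is a pair $(v,b)\in\Omega^0(\Hom(\CC^N,E))\oplus\Omega^{0,1}(\End E)$. It replaces $u$, $\db$, $\partial$ by $u+tv$, $\db+tb$, $\partial-tb^*$. Along this path
\begin{align*}
\beta_t&=\beta+t(\db v+bu)+t^2bv,\\
P_t&=P-t\Herm(\partial b+vu^*)-\tfrac{t^2}{2}(vv^*+bb^*-b^*b).
\end{align*}
By~\eqref{eq:Bogol}, a configuration is a solution if and only if $(\beta,-P)$ is orthogonal to the range of the complex linear elliptic operator
\begin{equation}\label{eq:D}
D(v,b)=(\db v+bu,\ \partial b+vu^*).
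\end{equation}
Half of the second variation is
\begin{equation}\label{eq:Q}
\begin{split}
Q(v,b)=\int_\Sigma&|\db v+bu|^2+|\Herm(\partial b+vu^*)|^2\\
&+2\re\langle\beta,bv\rangle-\tr P(vv^*+bb^*-b^*b).
\end{split}
\end{equation}

\begin{lemm}\label{lemm:identities}
Let $(u,\nabla)$ be a solution, and for Hermitian endomorphisms $Y$ put $\cL Y=\nabla^*\nabla Y+\frac12(uu^*Y+Yuu^*)$. Then
\begin{enumerate}
\item[(a)] $\partial\beta=-Pu$ and $\db P=-\beta u^*$;
\item[(b)] $\db\alpha=-Mu$ and $\partial M=-\alpha u^*$;
\item[(c)] $\cL P=\beta\beta^*$ and $\cL M=\alpha\alpha^*$.
\end{enumerate}
\end{lemm}
\begin{proof}
Part (a) is the equation $D^*(\beta,-P)=0$, and (b) follows by reversing the orientation. By (a), $\partial\db P=Puu^*-\beta\beta^*$. Adding the adjoint identity and using $\nabla^*\nabla=-\frac12(\partial\db+\db\partial)$ gives the first half of (c). The second half is symmetric.
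\end{proof}

The endomorphism $f$ preserves every parallel subbundle, so $P$ and $M$ preserve $E_1$ and $E_0$. On $E_0$ we have $P=\frac12-f$, and (a) shows that $f$ is parallel there. Thus $\nabla$ is Yang--Mills on $E_0$.

The last part of the next lemma is an elliptic version of Hamilton's strong maximum principle~\cite[Section 8]{Ha}.

\begin{lemm}\label{lemm:max}
Let $(u,\nabla)$ be a solution. The following hold on $E_1$.
\begin{enumerate}
\item[(a)] $\cL$ is injective.
\item[(b)] $P\geq0$ and $M\geq0$.
\item[(c)] $\ker P$ is a parallel subbundle, and $\beta$ takes values in its orthogonal complement. The same holds for $M$ and $\alpha$.
\end{enumerate}
\end{lemm}
\begin{proof}
We have $\int\langle\cL Y,Y\rangle=\int|\nabla Y|^2+|Yu|^2$. If the right side vanishes, then $\ker Y$ is parallel and contains the image of $u$, so $Y=0$. This gives (a).

For (b), write $P=P_+-P_-$ in terms of its positive and negative parts, which are Lipschitz. For any Hermitian matrices $X,Y$,
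\[
\langle X_+-Y_+,X_--Y_-\rangle=-\langle X_+,Y_-\rangle-\langle Y_+,X_-\rangle\leq0.
\]
Hence $\langle\nabla P_+,\nabla P_-\rangle\leq0$ almost everywhere. Pairing $\cL P=\beta\beta^*$ with $P_-$ yields $\int|\nabla P_-|^2+|P_-u|^2\leq0$, so $P_-=0$ as in (a).

For (c), let $k$ be the largest value of $\dim\ker P$, and assume $k>0$. Near a point where it is attained, the sum $\mu$ of the $k$ smallest eigenvalues of $P$ is smooth. Fix a point $x$ in this neighborhood, and extend the spectral projection at $x$ by radial parallel transport to a field of projections $\Pi$. Then $\mu\leq\tr(\Pi P)$ with equality at $x$. Therefore, at $x$,
\[
\Delta\mu\geq\tr(\Pi\,\nabla^*\nabla P)\geq-\tr(\Pi Puu^*)\geq-C\mu .
\]
By the scalar strong maximum principle $\mu$ vanishes locally. So $\ker P$ has constant rank $k$. If $e$ is a local section of $\ker P$, differentiating $Pe=0$ twice gives
\[
|\beta^*e|^2=\langle(\nabla^*\nabla P)e,e\rangle=-2\langle P\nabla e,\nabla e\rangle\leq0 .
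\]
Thus $\beta^*e=0$ and $\nabla e$ takes values in $\ker P$.
\end{proof}

\section{Stable solutions of the Yang--Mills--Higgs equations}\label{sec:stable}
We start with the only step that uses the symmetry of $\Sigma$.

\begin{prop}\label{prop:Killing}
If $\Sigma$ is a round sphere or a flat torus and $(u,\nabla)$ is a stable solution, then $P\alpha=0$.
\end{prop}
\begin{proof}
For a Killing field $X$ put $\xi=X^1+iX^2$. Then $\db\xi=0$ and $\re\partial\xi=0$. By Lemma~\ref{lemm:identities}(b),
\[
D(\xi\alpha,\xi M)=(0,(\partial\xi)M),
\]
and $(\partial\xi)M$ is skew-Hermitian. Since $b=\xi M$ commutes with its adjoint, \eqref{eq:Q} becomes
\[
Q(\xi\alpha,\xi M)=\int_\Sigma2\re\langle\beta,\xi^2M\alpha\rangle-|\xi|^2\tr(\alpha^*P\alpha).
\]
There are Killing fields $X_a$ such that $\sum_aX_a\otimes X_a$ is the inverse of the metric. For these, $\sum\xi_a^2=0$ and $\sum|\xi_a|^2=2$. Summing gives $\int\tr(\alpha^*P\alpha)\leq0$. As $\alpha$ takes values in $E_1$, where $P\geq0$, the claim follows.
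\end{proof}

The next proposition rules out a vortex and an antivortex side by side. It holds on any closed surface.

\begin{prop}\label{prop:mixed}
Let $(u,\nabla)$ be a stable solution. Let $E_+$ and $E_-$ be orthogonal parallel subbundles, preserved by $uu^*$, such that $u=u_++u_-$ with $u_\pm:\CC^N\to E_\pm$. Assume that:
\begin{enumerate}
\item[(i)] $\db u_+=0$, the map $u_+$ is nowhere injective, and $P=0$, $f\geq0$ on $E_+$;
\item[(ii)] $P>0$ and $f<0$ on $E_-$;
\item[(iii)] $w:\CC^N\to E_-$ satisfies $\partial w=0$ and $w\not\equiv0$, and either $u_-=w$ or $u_-=0$.
\end{enumerate}
Then
\[
J:=\int_\Sigma|\db w|^2-\tr(w^*Pw)\geq0,
\]
and $J=0$ implies $\deg E_+=0$.
\end{prop}
\begin{proof}
Let $K\subset\Sigma\times\CC^N$ be the holomorphic subbundle that agrees with $\ker u_+$ outside a finite set. It has positive rank. Let $V=\CC^N/K$, and let $\Pi$ be the orthogonal projection onto $K^\perp\cong V$. We have $u_+\Pi=u_+$. We also have $u_-\Pi=0$, because $u_+u_-^*=0$. Sections $y$ of $\Hom(V,E_-)$ are regarded as maps $\CC^N\to E_-$ that vanish on $K$. Then $\db y$ also vanishes on $K$.

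\emph{Step 1.} Consider the elliptic operator
\[
D'(y,b)=(\db y+bu_+,\ \partial b+yu_+^*)
\]
from $\Omega^0(\Hom(V,E_-))\oplus\Omega^{0,1}(\Hom(E_+,E_-))$ to $\Omega^{0,1}(\Hom(V,E_-))\oplus\Omega^0(\Hom(E_+,E_-))$. We claim that it is surjective. Let $(\eta,\pi)$ be orthogonal to its range. Testing with $(0,b)$ gives $\eta u_+^*=\db\pi$. Testing with $(\pi u_+,0)$ then gives
\[
\int_\Sigma|\db\pi|^2+|\pi u_+|^2=0.
\]
By (i) and (ii) the bundle $\Hom(E_+,E_-)$ has negative curvature, so $\pi=0$. Thus $\eta u_+^*=0$. Since $u_+^*$ maps onto $K^\perp$ outside a finite set, $\eta=0$.

\emph{Step 2.} Let $B\in\mathfrak u(N)$. By Step 1 we can choose $(y,b)$ so that $v=wB+y$ satisfies
\begin{equation}\label{eq:corrected}
(\db v+bu_+)\Pi=0,\qquad\partial b+vu_+^*=0 .
\end{equation}
We extend $b$ by zero on $E_+^\perp$ and evaluate~\eqref{eq:Q}. First,
\[
\db v+bu=(\db w)B(1-\Pi).
\]
Second, $\partial b+vu^*=wBu_-^*$, which is skew-Hermitian by (iii). Finally $bv=0$, $Pb^*b=0$ and $v(1-\Pi)=wB(1-\Pi)$. Hence
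\[
Q(v,b)=\int_\Sigma|(\db w)B(1-\Pi)|^2-|P^{1/2}wB(1-\Pi)|^2-|P^{1/2}v\Pi|^2-|P^{1/2}b|^2,
\]
where $P^{1/2}$ is taken on $E_-$. Let $B$ run through an orthonormal basis of $\mathfrak u(N)$. This is also a unitary basis of the complex $N\times N$ matrices, so $\sum_B|XB(1-\Pi)|^2=(\rk K)|X|^2$ for every $X$. Stability gives
\[
(\rk K)\,J\geq\sum_B\int_\Sigma|P^{1/2}v\Pi|^2+|P^{1/2}b|^2\geq0 .
\]

\emph{Step 3.} Suppose $J=0$. Then $v\Pi=0$ and $b=0$ for every basis element $B$ and every choice of $(y,b)$. In particular the choice is unique, so $D'$ is bijective.

Moreover $v=wB(1-\Pi)$, and~\eqref{eq:corrected} gives $wB(\db\Pi)\Pi=0$. The matrices $B$ span all complex matrices and $w\neq0$ on a dense set, so $(\db\Pi)\Pi=0$. Since $K$ is holomorphic, $(\db\Pi)(1-\Pi)=0$ as well. Thus the Hermitian matrix $\Pi$ is constant, and $V$ is trivial. The vanishing of the index of $D'$ now reads
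\[
0=(\rk V)\chi(E_-)-\chi(\Hom(E_+,E_-))=(\rk V-\rk E_+)\chi(E_-)+(\rk E_-)\deg E_+ .
\]
Here $\rk V\leq\rk E_+$, and $\chi(E_-)\leq0$ because $E_-$ has no nonzero holomorphic section. So $\deg E_+\leq0$. The reverse inequality follows from (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E_+\subset E_1$ be the kernel of $P$, and let $E_-$ be its orthogonal complement in $E_1$. By Lemma~\ref{lemm:max} both are parallel, $P>0$ on $E_-$, and $\beta$ takes values in $E_-$. If $E_-=0$ we have a vortex on $E_1$, so assume $E_-\neq0$.

Both subbundles are preserved by $f$ and $P$, hence by $M=P+2f$ and by $uu^*=1-P-M$. By Proposition~\ref{prop:Killing}, $\alpha$ takes values in $E_+$. So the block of $M$ on $E_-$ is annihilated by $\cL$, and it vanishes by Lemma~\ref{lemm:max}(a). Therefore $f=-P/2<0$ on $E_-$, while $f=M/2\geq0$ on $E_+$.

We have $u_-\not\equiv0$ by the definition of $E_1$. Since $u_-$ is antiholomorphic and $u_+u_-^*=0$, the map $u_+$ has a kernel on a dense set, hence everywhere. Thus Proposition~\ref{prop:mixed} applies with $w=u_-$. Pairing $\partial\beta=-Pu$ with $u$ shows that $J=0$, so $\deg E_+=0$. It follows that $M=0$ on all of $E_1$, and then $\alpha=0$. This proves the first assertion, and with it the case (H).

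Now assume (H'). Let $\tau$ be the value of $\ep^{-2}$ before rescaling, so that $\Sigma$ has area $4\pi\tau$. Since $f$ is parallel on $E_0$ and $\Sigma$ is simply connected, $E_0$ is an orthogonal sum of parallel line bundles. On a summand of degree $k$ we have $f=k/(2\tau)$ and $P=P_k:=\frac12(1-k/\tau)$.

We first show that $|k|\leq\tau$ for each summand. Suppose that the largest degree $k$ exceeds $\tau$. Let $L$ be a summand of degree $k$, and let $E'$ be the orthogonal complement in $E$ of all summands of degree $k$. Then $P>P_k$ on $E'$. A nonzero $b\in\Omega^{0,1}(\Hom(L,E'))$ with $\partial b=0$ would give
\[
Q(0,b)=-\int_\Sigma\tr b^*(P-P_k)b<0.
\]
So $\chi(\Hom(L,E'))\geq0$, that is, $\deg E'\geq(k-1)\rk E'$. Hence $d>r(k-1)$ and $\lceil d/r\rceil\geq k>\tau$, contrary to (H'). The bound $k\geq-\tau$ follows by reversing the orientation.

We may assume that the solution is a vortex on $E_1$. If every summand of $E_0$ has degree $\tau$, it is a vortex on $E$. Otherwise let $L$ be any summand of degree $k<\tau$, and note that $\rk E_1<r\leq N$.

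Restrict $D$ to pairs $v:\CC^N\to L$ and $b:E_1\to L$. The restriction has index $(N-\rk E_1)(k+1)+\deg E_1$, and on its kernel $Q=-P_k\int(|v|^2+|b|^2)$. If $k\geq0$ the index is positive, which contradicts stability. So $k<0$, and there is a nonzero antiholomorphic $w:\CC^N\to L$.

Apply Proposition~\ref{prop:mixed} with $E_-=L$, and with $E_+$ the sum of $E_1$ and the summands of degree $\tau$. By~\eqref{eq:kodaira},
\[
J=\tfrac12\big(|k|/\tau-1\big)\int_\Sigma|w|^2\leq0.
\]
Hence $k=-\tau$ and $\deg E_+=0$. Thus $M=0$ on $E_1$ and all summands of $E_0$ have degree $-\tau$. The solution is an antivortex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}(a)]
We follow~\cite{NO}. Assume $d\geq0$, reversing the orientation if necessary. If the solution is not a vortex, then $P>0$ by Lemma~\ref{lemm:max}. The operator~\eqref{eq:D} has index
\[
N(d+1-g)+(g-1)=Nd-(N-1)(g-1)\geq0,
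\]
and its cokernel contains $(\beta,-P)\neq0$. So there is a nonzero $(v,b)\in\ker D$. Since $r=1$, formula~\eqref{eq:Q} gives
\[
Q(v,b)+Q(iv,ib)=-2\int_\Sigma P|v|^2 .
\]
Stability forces $v=0$. Then $bu=0$ and $\partial b=0$, so $b$ is an antiholomorphic form vanishing on an open set. Hence $b=0$, a contradiction.
\end{proof}

\section{Stable solutions which are not vortices}\label{sec:examples}
In this section $r=1$ and $N\geq2$, and we view $u$ as a section of $E\otimes\CC^N$.

Let $S$ be $\CC\PP^1$ with the round metric of area $8\pi$. We represent its points by unit vectors $p\in\CC^2$. Holomorphic sections of $\mathcal O(1)\otimes\CC^N$ are linear maps $\phi:\CC^2\to\CC^N$, with pointwise norm $|\phi(p)|$. Up to gauge, the vortices of degree one on $S$ correspond to the nonzero $\phi$ modulo scalars. They are given by $u=e^{-\psi}\phi$, where $\psi$ is the unique solution of
\begin{equation}\label{eq:KW}
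\Delta\psi+\tfrac14=\tfrac12e^{-2\psi}|\phi|^2;
\end{equation}
see~\cite{KW,Br1}. The linearization of~\eqref{eq:KW} is invertible, so $\psi$ depends smoothly on $|\phi|^2$. For this vortex $1-|u|^2=M>0$ by Lemma~\ref{lemm:max}. We define
\[
H(\phi,p)=-\log|u(p)|^2=2\psi(p)-\log|\phi(p)|^2\in(0,\infty].
\]

\begin{defi}\label{defi:network}
A \emph{network} is a finite graph with at least two vertices, together with:
\begin{enumerate}
\item[(i)] for each vertex $\nu$, a sign $\sigma_\nu$ and a matrix $T_\nu\in GL(2,\CC)$;
\item[(ii)] for each edge $e$, a weight $\kappa_e>0$ and a label $n_e\in\CC\PP^1$.
\end{enumerate}
We require that adjacent vertices have opposite signs and that the labels are distinct. We also require an ordering of the vertices in which each vertex after the first is joined by at least three edges to a single earlier vertex. The \emph{degree} of the network is $\sum\sigma_\nu$, and its \emph{genus} is the first Betti number of the graph.
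\end{defi}

When $\nu$ is an endpoint of $e$, put $p_{\nu,e}=[T_\nu^{-1}n_e]\in S$. For an injective linear map $\Phi:\CC^2\to\CC^N$ define
\[
W=\sum_{e=\nu\nu'}\kappa_e\,H(\Phi T_\nu,p_{\nu,e})\,H(\Phi T_{\nu'},p_{\nu',e}).
\]
This depends only on $\Phi^*\Phi$ up to scale. We normalize
\[
\Phi^*\Phi=\begin{pmatrix}1+x_2&x_1+ix_3\\x_1-ix_3&1-x_2\end{pmatrix},
\]
and regard $W$ as a function of $x=x(\Phi)$ in the open unit ball of $\RR^3$. The network is \emph{admissible} if $\max_{\partial\cB}W<\max_{\cB}W$ for some compact subset $\cB$ of the ball.

Theorem~\ref{thm:genus}(b) follows from the next two propositions, after reversing the orientation if $d<0$.

\begin{prop}\label{prop:network}
There is an admissible network of degree $d$ and genus $g$ whenever $d\geq1$ and $g\geq2d+2$, or $d=0$ and $g\geq6$.
\end{prop}

\begin{prop}\label{prop:gluing}
Given an admissible network of degree $d$ and genus $g$, there is a metric on the surface of genus $g$ for which $\cE$ has a local minimizer of degree $d$ with $u\not\equiv0$ and $\cE>2\pi|d|$.
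\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:network}]
Admissibility is preserved by small changes of the labels. It is also preserved by adding vertices and edges, provided the new edges have small weights. Attaching a new vertex by three edges changes the degree by $\pm1$, with either sign available, and raises the genus by $2$. Adding one edge raises the genus by $1$. So it suffices to treat $d=1$ and $g=4$, and we may allow two labels to coincide.

All labels and matrices will be real. We identify the real point $[\cos\varphi:\sin\varphi]$ with the point $n=(\sin2\varphi,\cos2\varphi)$ of the unit circle. For the corresponding unit vector in $\CC^2$, still denoted by $n$, we then have
\[
B_n:=\log|\Phi n|^2=\log\big(1+n\cdot(x_1,x_2)\big).
\]

\emph{Step 1: the variable $x_3$.} Let $T$ and $p$ be real. We claim that $H(\Phi T,p)$ is strictly smaller at $(x_1,x_2,x_3)$ than at $(x_1,x_2,0)$ when $x_3\neq0$.

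At the points $(x_1,x_2,\pm x_3)$ we have $|\Phi T|^2=w\pm w'$. Here $w$ is independent of $x_3$, and $w'\not\equiv0$ is odd under complex conjugation on $S$. Let $G_\pm$ and $G$ be the functions $e^{2\psi}$ for the data $w\pm w'$ and $w$. Equation~\eqref{eq:KW} says that
\[
\Delta G+\frac{|dG|^2}{G}+\frac G2=w,
\]
and similarly for $G_\pm$. Since $|dG|^2/G$ is convex, $\bar G=\frac12(G_++G_-)$ satisfies $\Delta\log\bar G+\frac12\leq w/\bar G$. The strong maximum principle, applied to $\log\bar G-\log G$, shows that either $\bar G<G$ everywhere or $\bar G\equiv G$.

In the second case there is equality in the convexity inequality, so $G_+/G_-$ is constant. Then $w+w'$ and $w-w'$ are proportional, which is impossible. At the real point $p$ we have $G_+=G_-$ by symmetry, and $w'=0$. The claim follows.

\emph{Step 2: an expansion of $H$.} Let $\delta>0$ be small and $\Lambda=2\log(1/\delta)$. For a real unit vector $m$, let $T_m$ be the real matrix with orthogonal columns $m$ and $\delta m^\perp$. Then $|\Phi T_mp|^2=|\Phi m|^2|p_0|^2+O(\delta)$ for $p=(p_0,p_1)$. So the solution of~\eqref{eq:KW} is $\frac12B_m+\psi_0+O(\delta)$, where $\psi_0$ is the rotationally symmetric solution for the datum $|p_0|^2$. Uniformly for $|x|\leq\frac12$, we obtain
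\begin{equation}\label{eq:H-expansion}
H(\Phi T_m,[T_m^{-1}n])=\Lambda(m,n)+B_m-B_n+O(\delta),
\end{equation}
where $\Lambda(m,n)=2\psi_0([T_m^{-1}n])+\log|T_m^{-1}n|^2$. This number depends only on $\delta$ and on the angle between $m$ and $n$. For fixed $n\neq m$ it equals $\Lambda+O(1)$. For $n=m$ it equals the positive constant $c=2\psi_0([1:0])$.

\emph{Step 3: the network.} On the unit circle take the points
\[
o=(0,-1),\qquad o'=(0,1),\qquad m_\pm=(\pm1,0),\qquad n_\pm=(\pm\tfrac35,-\tfrac45).
\]
The graph has one negative vertex, with matrix $T_o$, and two positive vertices, with matrices $T_{m_\pm}$. The vertex $m_\pm$ is joined to the vertex $o$ by three edges. Their labels are $n_\pm$, $o'$, $m_\pm$, and their weights are $1$, $\kappa$, $\kappa'$. The degree is $1$ and the genus is $4$. Put $\lambda_n=B_n-B_o$ and
\begin{gather*}
A_1=\Lambda(m_+,n_+)+\Lambda(o,n_+),\qquad A_2=\kappa\big(\Lambda(m_+,o')+\Lambda(o,o')\big),\\
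A_3=\Lambda(o,n_+)+\kappa\Lambda(o,o')-\kappa'c .
\end{gather*}
We determine $\kappa$ and $\kappa'$ by
\begin{equation}\label{eq:weights}
A_2=\tfrac2{25}A_1-\tfrac3{25},\qquad A_3=\tfrac9{25}A_1-\tfrac6{25}.
\end{equation}
Then $\kappa=\frac2{25}+O(\Lambda^{-1})$ and $\kappa'c=\frac9{25}\Lambda+O(1)$, so both weights are positive. By~\eqref{eq:H-expansion}, up to an additive constant and an error $O(\delta\Lambda^2)$,
\[
W=\sum_\pm\Big[A_3\lambda_{m_\pm}-A_1\lambda_{n_\pm}-A_2\lambda_{o'}-\lambda_{n_\pm}(\lambda_{m_\pm}-\lambda_{n_\pm})-\kappa\lambda_{o'}(\lambda_{m_\pm}-\lambda_{o'})\Big].
\]
Modulo $O(|x|^3)$, and with $q=x_2^2-x_1^2$, we have
\begin{gather*}
\sum_\pm\lambda_{m_\pm}=2x_2+q,\qquad\sum_\pm\lambda_{n_\pm}=\tfrac25x_2+\tfrac9{25}q,\qquad\lambda_{o'}=2x_2,\\
\sum_\pm\lambda_{n_\pm}(\lambda_{m_\pm}-\lambda_{n_\pm})=\tfrac{12}{25}x_1^2+\tfrac8{25}x_2^2,\qquad\sum_\pm\lambda_{o'}(\lambda_{m_\pm}-\lambda_{o'})=-4x_2^2 .
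\end{gather*}
By~\eqref{eq:weights} the terms linear in $x$ cancel, and the first three terms of $W$ contribute $-\frac6{25}q$. Therefore, for $x_3=0$,
\[
W(x)-W(0)=-\tfrac6{25}|x|^2+O\big(\Lambda^{-1}|x|^2+\Lambda|x|^3+\delta\Lambda^2\big).
\]
If $\delta$ is small, this is negative on the circle $|x|=\Lambda^{-2}$. Together with Step 1, this shows that the network is admissible, with $\cB=\{x_1^2+x_2^2\leq\Lambda^{-4},\ |x_3|\leq\Lambda^{-2}\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gluing}]
Let $\mathsf V$ be the number of vertices, so that $\mathsf V\geq|d|+2$. Constants $C$ below are independent of the large parameter $\ell$.

\emph{Step 1: the surface.} Take a copy $S_\nu$ of $S$ for each vertex. Near each $p_{\nu,e}$ use coordinates $(t,\vartheta)\in[0,\infty)\times\RR/2\pi\ZZ$, such that $e^{-t-i\vartheta}$ is a multiple of a stereographic coordinate centered at that point. We take the discs $\{t\geq0\}$ small and disjoint. Let $X_\nu$ be $S_\nu$ with the discs $\{t>\ell\}$ removed.

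For each edge $e=\nu\nu'$, join the two corresponding boundary circles by a cylinder $R_e=\{\ell\leq t\leq\ell+2\}$. On it the coordinates coming from the two sides are related by $t'=2\ell+2-t$ and $\vartheta'=\vartheta$. Extend the metric smoothly over $R_e$, as a function of $t$ times $dt^2+d\vartheta^2$, so that $R_e$ has area
\[
a_e=\kappa_e^{-1}\ell^{-1/2}.
\]
The resulting surface has genus $g$. We orient it by $\sigma_\nu$ times the complex orientation on $X_\nu$. This is consistent because adjacent signs are opposite. On each $X_\nu$, however, the quantities $f$, $\beta$ and $P$ will refer to the complex orientation of $S_\nu$.

Consider a configuration of class $W^{1,2}$. On each coordinate circle there is a gauge in which $\nabla_\vartheta=\partial_\vartheta+i\theta(t)$, where $\theta(t)$ is determined modulo $\ZZ$. Let $u_k(t)$ be the Fourier coefficients of $u$ in this gauge, and put
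\[
\rho(t)=\fint u\otimes\bar u\,d\vartheta,\qquad s(t)=\tr\rho(t),\qquad\cD(t)=\fint|\nabla_tu|^2+|\nabla_\vartheta u|^2\,d\vartheta .
\]
We will use the inequalities
\begin{equation}\label{eq:circle}
|\rho'|,\,|s'|\leq2\sqrt{s\cD},\qquad\text{and}\qquad\sum_k|k||u_k|^2\leq2\cD\quad\text{if }|\theta|\leq\tfrac14 .
\end{equation}
Let $\theta_{\nu,e}$ be the value of $\theta$ on the circle $t=\ell$ that bounds $X_\nu$. Let $\rho_e$ and $h_e$ be the averages of $u\otimes\bar u$ and $h$ over $R_e$ with respect to area, so that $\tr\rho_e=1-2h_e$.

\emph{Step 2: the constraints.} Call $\Phi$ a \emph{maximizer} if $x(\Phi)\in\cB$ and $W(\Phi)=W_*:=\max_\cB W$. Modulo scalars, the maximizers form a compact set, and they lie over the interior of $\cB$. Write $\pi[\xi]$ for the orthogonal projection onto $\CC\xi$, and let $\cZ$ be the set of tuples $(\pi[\Phi n_e])_e$ with $\Phi$ a maximizer.

An injective $\Phi$ is determined modulo scalars, and continuously, by its values on three points of $\CC\PP^1$. So we can fix $\eta>0$ with the following two properties:
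\begin{itemize}
\item a tuple of projections within distance $\eta$ of $\cZ$ has distinct entries;
\item if such a tuple comes from an injective $\Phi$, then $x(\Phi)\in\cB$.
\end{itemize}
Fix also $C_0$ larger than all the numbers $H(\Phi T_\nu,p_{\nu,e})$ with $\Phi$ a maximizer. Let $\cU_\ell$ be the set of configurations of degree $d$ which satisfy, for suitable real representatives $\theta_{\nu,e}$,
\begin{equation}\label{eq:constraints}
|\theta_{\nu,e}|\leq\frac{C_0}\ell,\qquad\int_{X_\nu}f=2\pi\Big(1-\sum_e\theta_{\nu,e}\Big),\qquad\dist\big((\rho_e)_e,\cZ\big)\leq\eta .
\end{equation}
By Stokes' theorem the middle condition always holds modulo $2\pi\ZZ$, so it only selects the value of a locally constant integer. The quantities in~\eqref{eq:constraints} are gauge invariant, and they are continuous under weak $W^{1,2}$ convergence. By the direct method in Coulomb gauge, $\cE$ attains its minimum on $\cU_\ell$ if this set is nonempty. We will show that, for a sequence $\ell\to\infty$, the two inequalities in~\eqref{eq:constraints} are strict at the minimizer.

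The pointwise form of~\eqref{eq:Bogol} is
\[
\mathfrak e:=|\nabla u|^2+f^2+h^2=|\beta|^2+P^2+f+*dj,\qquad j=\im(\bar u\cdot\nabla u).
\]
Let $\zeta$ be a Lipschitz function on $X_\nu$ which equals $1$ away from the necks, depends only on $t$ along them, and vanishes at $t=\ell$. Lift $\theta(t)$ continuously, starting from $\theta_{\nu,e}$. Since $\fint j_\vartheta=\theta s+\sum k|u_k|^2$, Stokes' theorem and the middle condition in~\eqref{eq:constraints} give
\begin{equation}\label{eq:local-Bogol}
\int_{X_\nu}\zeta\mathfrak e=2\pi+\int_{X_\nu}\zeta(|\beta|^2+P^2)+2\pi\sum_e\int_0^\ell(-\zeta')\Big(\theta(s-1)+\sum_kk|u_k|^2\Big)dt .
\end{equation}
For an edge $e=\nu\nu'$ we abbreviate $\theta_e=\theta_{\nu,e}$ and $\theta_e'=\theta_{\nu',e}$, and define
\begin{equation}\label{eq:I}
\begin{split}
I_e&=-4\pi h_e(\theta_e+\theta_e')+\frac{4\pi^2}{a_e}(\theta_e-\theta_e')^2+a_eh_e^2\\
&=a_e\Big(h_e-\frac{2\pi(\theta_e+\theta_e')}{a_e}\Big)^2-\frac{16\pi^2}{a_e}\theta_e\theta_e' .
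\end{split}
\end{equation}

\emph{Step 3: an upper bound.} Let $\Phi$ be a maximizer. Put the vortex of $\Phi T_\nu$ on $S_\nu$, and write $H_{\nu,e}=H(\Phi T_\nu,p_{\nu,e})$. Set
\[
h_e=\frac{\pi(H_{\nu,e}+H_{\nu',e})}{\ell a_e}=O(\ell^{-1/2}),\qquad\theta_{\nu,e}=\frac{H_{\nu,e}+\log(1-2h_e)}{2\ell}.
\]
Work in radial gauge near each point $p=p_{\nu,e}$. Cut off the connection form and $u-u(p)$ between $t=\log\ell$ and $t=\log\ell+1$, so that both vanish for larger $t$. Then $\beta$ and $P$ are bounded, and they are supported in a set of area $O(\ell^{-2})$.

Next replace $(u,\nabla)$ by $(e^\psi u,\nabla+i*d\psi)$. Here $\psi$ is smooth, vanishes off the necks, equals $\theta_{\nu,e}t$ for $t\geq1$, and is $O(\ell^{-1})$ in $C^2$ for $0\leq t\leq1$. This multiplies $\beta$ by the bounded factor $e^\psi$ and changes $P$ by $O((1+t)/\ell)$. Hence $\int_{X_\nu}|\beta|^2+P^2=O(\ell^{-2})$.

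Near $t=\ell$ we now have $\nabla=d+i\theta_{\nu,e}d\vartheta$ and $u=e^{\theta_{\nu,e}t}u(p)$. At both ends of $R_e$, therefore, $u$ is a multiple of $\Phi n_e$ with $|u|^2=1-2h_e$. After a constant change of gauge on one side, we can extend $u$ as a constant over $R_e$. We extend the connection as $d+i\theta(t)d\vartheta$ with constant $f$.

The total flux is $2\pi\sum\sigma_\nu+O(\ell^{-1})$, so the resulting bundle has degree $d$. The configuration lies in $\cU_\ell$ for large $\ell$. We apply~\eqref{eq:local-Bogol} with $\zeta$ tending to the characteristic function of $X_\nu$, and we add the energy of the cylinders. This gives $\cE=2\pi\mathsf V+\sum I_e+O(\ell^{-2})$. Since $\theta_{\nu,e}=H_{\nu,e}/(2\ell)+O(\ell^{-3/2})$, we conclude from~\eqref{eq:I} that
\begin{equation}\label{eq:upper}
\min_{\cU_\ell}\cE\leq2\pi\mathsf V-4\pi^2\ell^{-3/2}W_*+C\ell^{-2}.
\end{equation}

\emph{Step 4: a lower bound.} From now on $(u,\nabla)$ is a minimizer in $\cU_\ell$. In particular $\cE\leq2\pi\mathsf V$. The part of a neck between $t$ and $\ell$ has area $O(e^{-2t})$, so Cauchy--Schwarz gives
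\begin{equation}\label{eq:theta}
|\theta(t)-\theta_{\nu,e}|\leq Ce^{-t}\qquad(0\leq t\leq\ell).
\end{equation}
If the discs in Step 1 were chosen small enough, then $|\theta(t)|\leq\frac14$ on $[0,\ell]$. By~\eqref{eq:circle} and the bound on $\rho_e$, the function $s$ is bounded on $R_e$, and
\begin{equation}\label{eq:osc}
|\rho(\ell)-\rho_e|\leq C\|\nabla u\|_{L^2(R_e)},\qquad s(t)\leq C(1+\ell-t)\quad(0\leq t\leq\ell).
\end{equation}

In~\eqref{eq:local-Bogol} take $\zeta=1$ for $t\leq\ell/2$, and
\[
1-\zeta=\frac{e^{(t-\ell)/8}-e^{-\ell/16}}{1-e^{-\ell/16}}\qquad\text{for }\ell/2\leq t\leq\ell .
\]
Then $0\leq-\zeta'\leq\frac18(1-\zeta)+Ce^{-\ell/16}$. On each neck let $Y=\int_0^\ell(1-\zeta)\cD\,dt$. By~\eqref{eq:circle},
\[
2\pi\int_0^\ell(-\zeta')\sum_kk|u_k|^2\,dt\geq-\frac\pi2Y-Ce^{-\ell/16}.
\]
By~\eqref{eq:theta} and an integration by parts,
\[
\int_0^\ell(-\zeta')\,\theta(s-1)\,dt=\theta_{\nu,e}(s(\ell)-1)-\theta_{\nu,e}\int_0^\ell(1-\zeta)s'\,dt+O(e^{-\ell/4}).
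\]
By~\eqref{eq:osc} we have $\int(1-\zeta)s\leq C$. So the middle term on the right is at most $C\ell^{-1}\sqrt Y\leq\frac14Y+C\ell^{-2}$ in absolute value. These errors are absorbed by the remaining energy. Indeed $|\beta|^2+P^2\leq2\mathfrak e$, so
\[
\int_{X_\nu}(1-\zeta)\mathfrak e\geq\frac14\int_{X_\nu}(1-\zeta)(|\beta|^2+P^2)+\pi\sum_eY .
\]
Altogether,
\begin{equation}\label{eq:lower-X}
\int_{X_\nu}\mathfrak e\geq2\pi+\frac14\int_{X_\nu}(|\beta|^2+P^2)+2\pi\sum_e\theta_{\nu,e}(s(\ell)-1)-C\ell^{-2}.
\end{equation}

The flux through $R_e$ is $\pm2\pi(\theta_e-\theta_e')$ modulo $2\pi\ZZ$. Cauchy--Schwarz therefore gives
\[
\int_{R_e}f^2+h^2\geq\frac{4\pi^2}{a_e}(\theta_e-\theta_e')^2+a_eh_e^2 .
\]
By~\eqref{eq:osc}, we may replace $s(\ell)-1$ by $-2h_e$ in~\eqref{eq:lower-X} at the cost of $\frac12\int_{R_e}|\nabla u|^2+C\ell^{-2}$ per edge. Summing over all the pieces, we obtain
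\begin{equation}\label{eq:lower}
\cE\geq2\pi\mathsf V+\sum_eI_e+\frac14\sum_\nu\int_{X_\nu}(|\beta|^2+P^2)+\frac12\sum_e\int_{R_e}|\nabla u|^2-C\ell^{-2}.
\end{equation}
By~\eqref{eq:constraints}, $\theta_e\theta_e'/a_e=O(\ell^{-3/2})$. So~\eqref{eq:I} and~\eqref{eq:lower} imply
\begin{equation}\label{eq:small}
\int_{X_\nu}|\beta|^2+P^2\leq C\ell^{-3/2},\qquad\int_{R_e}|\nabla u|^2\leq C\ell^{-3/2},\qquad|h_e|\leq C\ell^{-1/2}.
\end{equation}

\emph{Step 5: the limit.} Pass to a sequence $\ell\to\infty$ along which every $\ell\theta_{\nu,e}$ and every $\rho_e$ converges. We may also assume that, after gauge transformations, the minimizers converge weakly in $W^{1,2}_{\mathrm{loc}}$ on each punctured sphere $S_\nu\setminus\{p_{\nu,e}\}$. By~\eqref{eq:small} the limit solves the vortex equations there.

By~\eqref{eq:constraints} and~\eqref{eq:theta}, the limit has total flux $2\pi$, and its holonomy around small circles about the punctures tends to $1$. Its curvature lies in $L^2(S_\nu)$, so there is a $W^{1,2}$ connection on $\mathcal O(1)$ with the same curvature. The two connections differ by a flat connection with trivial holonomy, so they are gauge equivalent. The limit section is holomorphic and lies in $L^2$, so it extends across the punctures.

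Thus the limit is the vortex $u_\nu$ of some $\phi_\nu\neq0$, and it has energy $2\pi$. Since $\cE\leq2\pi\mathsf V$, lower semicontinuity shows that no energy is left in the necks:
\begin{equation}\label{eq:noneck}
\lim_{t_0\to\infty}\limsup_{\ell\to\infty}\int_{t_0}^\ell\cD\,dt=0 .
\end{equation}

On a neck let $\beta_0=\nabla_tu+i\nabla_\vartheta u$ and $\omega(t)=(\fint|\beta_0|^2d\vartheta)^{1/2}$. Conformal invariance and~\eqref{eq:small} give
\[
\int_0^\ell\omega\,dt\leq C(\ell\cdot\ell^{-3/2})^{1/2}=C\ell^{-1/4}.
\]
Since $\nabla_tu=\beta_0+\sum(k+\theta)u_ke^{ik\vartheta}$, we obtain from~\eqref{eq:circle} that
\[
|\rho'-2\theta\rho|\leq4\cD+2\omega\sqrt s .
\]
As $\int_0^\ell|\theta|\,dt\leq C$, Gr\"onwall's inequality, started at $t=\ell$, shows that $\rho$ is bounded on $[0,\ell]$. Now integrate the differential inequality from $t_0$ to $\ell$. Let $\ell\to\infty$ and then $t_0\to\infty$, using~\eqref{eq:theta}, \eqref{eq:osc}, \eqref{eq:small} and~\eqref{eq:noneck}. The result is
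\[
\lim\rho_e=\exp\big(2\lim\ell\theta_{\nu,e}\big)\,u_\nu(p_{\nu,e})\otimes\overline{u_\nu(p_{\nu,e})}.
\]
Since $\tr\rho_e\to1$, we conclude that $\phi_\nu(p_{\nu,e})\neq0$ and
\begin{equation}\label{eq:limits}
\lim\rho_e=\pi[\phi_\nu(p_{\nu,e})],\qquad2\lim\ell\theta_{\nu,e}=H(\phi_\nu,p_{\nu,e}).
\end{equation}
This holds for both endpoints of $e$.

\emph{Step 6: conclusion.} By the choice of $\eta$, the projections $\lim\rho_e$ are distinct. Each vertex has at least three edges, so each $\phi_\nu$ is injective. If $\nu$ and $\nu'$ share three edges, then by~\eqref{eq:limits} the maps $\phi_\nu T_\nu^{-1}$ and $\phi_{\nu'}T_{\nu'}^{-1}$ agree projectively at three points. They are therefore proportional.

By Definition~\ref{defi:network}, there is thus a single injective $\Phi$ with $\phi_\nu=\Phi T_\nu$ up to scalars for all $\nu$. By the choice of $\eta$, $x(\Phi)\in\cB$. From~\eqref{eq:I}, \eqref{eq:lower} and~\eqref{eq:limits},
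\[
\liminf\ell^{3/2}(\cE-2\pi\mathsf V)\geq-4\pi^2W(\Phi).
\]
Comparison with~\eqref{eq:upper} shows that $\Phi$ is a maximizer. Then~\eqref{eq:limits} gives $\dist((\rho_e)_e,\cZ)\to0$ and $\lim\ell|\theta_{\nu,e}|<C_0$.

For large $\ell$ in our sequence, both inequalities in~\eqref{eq:constraints} are therefore strict. The minimizer is then a local minimizer of $\cE$ in $W^{1,2}$, so it is a stable solution, smooth in Coulomb gauge. It has $u\not\equiv0$ because $\tr\rho_e\to1$. Its energy tends to $2\pi\mathsf V>2\pi|d|$.
\end{proof}

\end{document}
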